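\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GF}{\ensuremath{\mathsf{GF}}}
\newcommand{\muGF}{\ensuremath{\mu\mathsf{GF}}}
\newcommand{\GSO}{\ensuremath{\mathsf{GSO}}}
\newcommand{\gbisim}{\sim_\mathrm{g}}
\newcommand{\bq}{\widetilde{\exists}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\hole}{\star}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
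\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A Lindstr\"om Theorem for Guarded Fixpoint Logic\\ on Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over finite structures, guarded fixpoint logic has computable uniform modal
interpolants. Every other guarded logic with uniform modal interpolation
properly extends it and defines an undecidable class of finite structures. \\
{\it Keywords} guarded fixpoint logic, finite model theory, uniform
interpolation, Lindstr\"om theorem
\end{abstract}


\section{Introduction} \label{sec_intro}

\emph{Guarded fixpoint logic} (\muGF) adds recursion to the guarded fragment
(\GF) of first-order logic~\cite{GW99}. It lacks the finite model property, but
B\'ar\'any and Boja\'nczyk proved that its finite satisfiability problem is
decidable~\cite{BB12}. One may then ask whether \muGF\ is canonical on finite
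structures, or merely one decidable logic among many.

Over arbitrary structures there are good answers. There \muGF\ is the
guarded-bisimulation-invariant fragment of guarded second-order logic
(\GSO)~\cite{GHO02}, and it has uniform modal interpolation~\cite{BBV19}. Both
proofs pass through infinite trees. In the finite, expressive completeness
theorems are known for \GF~\cite{Otto12}, for the modal
$\mu$-calculus~\cite{CDK25} and, relative to a first-order fixpoint logic, for
the two-way $\mu$-calculus~\cite{PTK24}. To our knowledge, neither a
characterisation nor an interpolation theorem is available for \muGF. We prove
both.

By a \emph{guarded logic} we mean any extension of \GF\ that is invariant under
guarded bisimulation and closed under Boolean operations and guarded
interpretations. No syntax is assumed. \emph{Uniform modal interpolation} means
that every sentence has a strongest consequence avoiding any chosen set of
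relations that create no new guarded sets. Precise definitions are in
Section~\ref{sec_GFP}.

\begin{maintheorem} \label{thrm_main}
The following hold over finite structures.
\begin{enumerate}
\item[(a)] \muGF\ has uniform modal interpolation, and its interpolants are
  computable.
\item[(b)] Every guarded logic $\cL$ with uniform modal interpolation contains
  \muGF. If it contains \muGF\ properly, then every recursively enumerable
  language reduces to model checking some fixed sentence of $\cL$.
\end{enumerate}
\end{maintheorem}

Thus \muGF\ is the \emph{only} guarded logic with uniform modal interpolation
and decidable model checking. Model checking a sentence reduces to finite
satisfiability of its conjunctions with \GF-sentences. Hence the decidability
theorem of~\cite{BB12} extends to no stronger logic of this kind.

Part~(a) is not an instance of~\cite{BBV19}, because the interpolants differ.
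Let $\varphi$ say that $R \subseteq E$ is nonempty, that every $R$-edge is
followed by another, and that there is no infinite backward $R$-path. Forgetting
$R$ gives falsity in the finite. Over all structures it gives a sentence that is
true in the directed triangle.

We do not settle whether the theorem of~\cite{GHO02} holds in the finite. Since
\GSO\ has decidable model checking, Theorem~\ref{thrm_main} shows that it holds
if and only if the invariant fragment of \GSO\ has uniform modal interpolation.

The proof uses three ingredients:
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item[i.] the coding of structures by tabloids~\cite{GHO02,BB12};
  \item[ii.] the finite model property of \GF~\cite{Gr99};
  \item[iii.] the Myhill--Nerode theorem for regular trees of Colcombet,
        Doumane and Kuperberg~\cite{CDK25}.
\end{enumerate}
The last two serve as black boxes. Several ideas are also borrowed. Obtaining
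interpolants from bisimulation quantifiers follows~\cite{DH00}, and the modal
form of interpolation comes from~\cite{HM02}. The link between finite models and
bounded ranks is Boja\'nczyk's~\cite{Boj02}; we test boundedness by a path
condition in the style of constraint automata~\cite{DD07,DQ23}.
Section~\ref{subsec_regular} adapts an argument of Janin and
Walukiewicz~\cite{JW96}. For words, dichotomies resembling~(b) appear
in~\cite{ZKL17,BKSZ20}.

\paragraph*{\bf Outline of the paper}
Section~\ref{sec_GFP} defines guarded logics and interpolation.
Section~\ref{sec_automata} recalls alternating automata and states the result
of~\cite{CDK25}. Section~\ref{sec_tabloids} deals with tabloids. Parts~(a)
and~(b) are proved in Sections~\ref{sec_alg} and~\ref{sec_unique}, respectively.


\section{Guarded Fixpoint Logic} \label{sec_GFP}

Signatures are finite and relational. Nullary symbols and empty structures are
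allowed. Structures are finite unless stated otherwise. A \emph{fact} is an atom
$R(\bar a)$ true in a structure. A set is \emph{strictly guarded} if it is
empty, a singleton, or the set of components of a fact. Its subsets, and tuples
from it, are \emph{guarded}. A relation is guarded if all its tuples are.

In \GF\ each quantifier is relativised to an atom or equality containing all
free variables of its scope. The logic \muGF\ adds least and greatest fixpoints
without first-order parameters; fixpoint variables may not serve as guards.

\paragraph*{Guarded bisimulation}
A \emph{guarded bisimulation} between $\fA$ and $\fB$ is a nonempty family of
partial isomorphisms between guarded sets, satisfying the following condition
and its counterpart for inverses. For each member $\alpha$ and each guarded set
$Y$ of $\fA$, some member with domain $Y$ agrees with $\alpha$ wherever both are
defined. We write $\fA \gbisim \fB$ if there is one. A class of structures is
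\emph{invariant} if it is closed under $\gbisim$.

A map $\pi : \fB \to \fA$ is a \emph{cover} if its restrictions to guarded sets
form a guarded bisimulation. A guarded relation on $\fA$ pulls back to the set
of guarded tuples above it, and $\pi$ remains a cover of the expansions.

Represent $\pi$ by one unary predicate for each element of $\fA$. Then a
\GF-sentence $\cov_\fA$ expresses, also on infinite $\fB$, that $\pi$ is a
cover. It says that guarded tuples have the atomic types of their images, and
that a guarded tuple above $\bar a$ extends to one above $\bar a\bar b$ whenever
$\bar a\bar b$ is guarded in~$\fA$. In particular, $\fA$ satisfies an invariant
sentence $\varphi$ iff $\varphi\land\cov_\fA$ has a finite model.

\begin{theorem}[\cite{Gr99}] \label{thrm_fmp}
Every \GF-sentence with a possibly infinite model has a finite model.
\end{theorem}

\paragraph*{Guarded logics}
A \emph{guarded interpretation} transforms each structure $\fA$ into one whose
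universe is a subset of $(A \times [m]) \uplus [m]$, for a fixed $m$. Its
elements are thus \emph{copies} of old elements and new \emph{constants}. Which
elements are present and which facts hold is specified by \GF-formulas in the
underlying old elements. The old elements underlying each fact must form a
guarded set.

A \emph{guarded logic} $\cL$ assigns to each signature a family of invariant
classes. It must contain the \GF-definable classes, and be closed under Boolean
operations and under preimages by guarded interpretations. The logic \muGF\ is
an example: substitute the defining formulas, splitting each variable into cases
according to the copy or constant it denotes. So is the invariant fragment
of~\GSO.

\paragraph*{Uniform interpolation}
Let $\sigma,\rho,\rho'$ be disjoint signatures. A structure over a signature
containing $\sigma$ is \emph{tame} if all its relations are guarded in its
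$\sigma$-reduct. A class $\cK$ over $\sigma\cup\rho$ \emph{entails} a class
$\cM$ over $\sigma\cup\rho'$ if every tame structure over
$\sigma\cup\rho\cup\rho'$ with a reduct in $\cK$ has a reduct in $\cM$.

The logic $\cL$ has \emph{uniform modal interpolation} if for all $\sigma,\rho$
and each $\cK\in\cL$ over $\sigma\cup\rho$, there is a $\cK'\in\cL$ over $\sigma$
such that, for every $\rho'$, the classes $\cK$ and $\cK'$ entail the same
classes of $\cL$ over $\sigma\cup\rho'$. The natural candidate for $\cK'$ is
given by the \emph{bisimulation quantifier}
\[
  \bq\rho.\cK \;=\; \{\, \fA \mid \fA \gbisim \fB|_\sigma
       \text{ for some finite tame } \fB \in \cK \,\}.
\]


\section{Automata} \label{sec_automata}

An \emph{alternating automaton} on node-labelled graphs has finitely many
states, each with a priority. Its transitions assign to each state and letter a
formula built from states using $\land,\lor,\Diamond,\Box$. Acceptance from a
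given node is defined by the usual game. Player $\exists$ resolves $\lor$ and
picks a neighbour for $\Diamond$, while $\forall$ does the same for $\land$ and
$\Box$. An infinite play is won by $\exists$ if the largest priority seen
infinitely often is even. Such games are positionally determined, and such
automata translate effectively into the modal $\mu$-calculus.

\paragraph*{Regular trees}
A \emph{$\Gamma$-tree} is a map $\{0,1\}^* \to \Gamma$. It is \emph{regular} if
it has finitely many distinct subtrees. Let
$\Delta_k = \Gamma \uplus \{x_1,\ldots,x_k,\hole\}$. Consider regular
$\Delta_k$-trees $s$ and $\bar c = c_0,\ldots,c_k$, where the root label of $s$
is in $\Gamma$ and those of the $c_i$ are in $\Gamma\cup\{\hole\}$. The regular
$\Gamma$-tree $\bar c[s]$ is obtained by unfolding from the root of $c_0$,
jumping to the root of $s$ at every $\hole$ and to the root of $c_i$ at every
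$x_i$. For other root labels $\bar c[s]$ is undefined.

Given a set $L$ of regular $\Gamma$-trees, write $s \approx_k s'$ if, for all
$\bar c$, we have $\bar c[s]\in L$ iff $\bar c[s']\in L$.

\begin{theorem}[\cite{CDK25}] \label{thrm_CDK}
If $\approx_k$ has finite index for every $k$, then some nondeterministic parity
tree automaton accepts a regular tree exactly when it belongs to~$L$.
\end{theorem}

In~\cite{CDK25} the hypothesis reads that $L$ is recognised by a rankwise-finite
algebra. The tuples $\bar c$ include all regular contexts with a hole of rank
$k$. So $\approx_k$ refines the syntactic congruence of $L$ at rank $k$, and our
hypothesis makes the syntactic algebra rankwise finite.


\section{Tabloids} \label{sec_tabloids}

Fix a signature $\sigma$, a bound $n\geq 1$ on its arities, and a set $K$ of
$2n$ names. A \emph{label} is a $\sigma$-structure $\gamma$ whose universe
$K_\gamma\subseteq K$ is strictly guarded in $\gamma$. From now on $\Gamma$ is
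the finite set of labels.

\paragraph*{The tabloid of a structure}
The nodes of the graph $G(\fA)$ are the injective partial maps $\chi$ from $K$
to $\fA$ with strictly guarded range. The label of $\chi$ is the structure on
its domain pulled back from $\fA$. Two nodes, possibly equal, are neighbours if
they agree on their common names. The initial node is the empty map. There are
enough names to ensure the following.
\begin{itemize}
\item[($*$)] For every $\chi$ and every strictly guarded $Y$, some neighbour of
  $\chi$ has range $Y$ and keeps the names that $\chi$ gives to elements of $Y$.
\end{itemize}

We need two standard facts~\cite{GHO02}. First, if $\fA\gbisim\fB$, then the
initial nodes of $G(\fA)$ and $G(\fB)$ are bisimilar: relate $\chi$ to
$\alpha\circ\chi$ for each $\alpha$ in the guarded bisimulation whose domain is
the range of $\chi$. Second, from an alternating automaton one can compute a
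\muGF-sentence that holds in $\fA$ iff the automaton accepts $G(\fA)$. Indeed,
names become variables, and a move to a neighbour becomes a guarded
quantification over the new names.

\begin{lemma} \label{lemma_bags}
Let $\fB$, possibly infinite, be the union of a nonempty family of \emph{bags},
each a copy of the label of some node of $G(\fA)$. Let $\pi:\fB\to\fA$ send the
element named $c$ in a bag over $\chi$ to $\chi(c)$. Suppose that for every bag
over $\chi$ and every neighbour $\chi'$ of $\chi$, some bag over $\chi'$ has the
same elements under the common names. Then $\pi$ is a cover.
\end{lemma}
\begin{proof}
Every fact comes from a bag, so $\pi$ is a homomorphism and every guarded set
lies in a bag. A bag contains copies of all facts on its image, so $\pi$ is a
partial isomorphism on it. The forth condition is immediate, and the back
condition follows from~($*$).
\end{proof}

\paragraph*{A structure from a tree tabloid}
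As in~\cite{BB12}, a \emph{tree tabloid} $T$ is a tree whose nodes carry
structures on subsets of $K$, with adjacent nodes agreeing on their common
names. The possibly infinite structure $\fA(T)$ is the disjoint union of these
structures, with equal names at adjacent nodes identified. The nodes containing
a given tuple form a connected set. Hence each node yields an induced
substructure of $\fA(T)$, its \emph{bag}.

\begin{lemma} \label{lemma_common}
If $\fA\gbisim\fB$, then some finite structure covers both $\fA$ and $\fB$.
\end{lemma}
\begin{proof}
Take the pairs of bisimilar nodes of $G(\fA)$ and $G(\fB)$, with componentwise
edges, and unravel this graph from the initial pair into a tree tabloid $T$. By
Lemma~\ref{lemma_bags}, $\fA(T)$ covers both structures. Apply
Theorem~\ref{thrm_fmp} to $\cov_\fA\land\cov_\fB$.
\end{proof}


\section{Algorithm for uniform interpolants} \label{sec_alg}

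\begin{proposition} \label{prop_bq}
A guarded logic has uniform modal interpolation iff it is closed under $\bq$.
The interpolant of $\cK$ is then $\bq\rho.\cK$.
\end{proposition}
\begin{proof}
Clearly $\cK$ entails $\bq\rho.\cK$. Suppose that $\cK$ entails $\cM$, and let
$\fA$ be a tame structure over $\sigma\cup\rho'$ with
$\fA|_\sigma\gbisim\fB|_\sigma$ for a tame $\fB\in\cK$. Pull back the relations
in $\rho'$ and $\rho$ to a common cover of the two reducts. By invariance the
result has a reduct in $\cK$, hence one in $\cM$, and so $\fA\in\cM$. Thus
$\bq\rho.\cK$ is an interpolant whenever it belongs to the logic.

Conversely, let $\cK'$ be an interpolant. Then $\cK$ entails $\cK'$, so
$\bq\rho.\cK\subseteq\cK'$. If $\fA\notin\bq\rho.\cK$, then $\cK$ entails
$\lnot\cov_\fA$. Therefore $\cK'$ does too, and $\fA\notin\cK'$.
\end{proof}

\paragraph*{Ranks}
Suppose that a signature has symbols $\geq_{ij}$ and $>_{ij}$ of arity
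$k_i+k_j$, for $i,j$ in a finite index set. An \emph{item} of a structure is a
pair $(i,\bar a)$ with $\bar a$ a guarded $k_i$-tuple. We read the facts
${\geq_{ij}}(\bar a\bar b)$ and ${>_{ij}}(\bar a\bar b)$ as \emph{weak} and
\emph{strict edges} from $(i,\bar a)$ to $(j,\bar b)$.

A possibly infinite structure is \emph{ranked} if some map from its items to a
\emph{finite} set of integers is non-increasing along weak edges and decreasing
along strict ones. A finite structure is ranked iff no cycle contains a strict
edge.

\begin{lemma} \label{lemma_nf}
From a \muGF-sentence $\varphi$ one can compute a \GF-sentence $\theta$ over a
larger signature, such that a finite structure satisfies $\varphi$ iff it has a
ranked expansion by guarded relations satisfying $\theta$. Each conjunct of
$\theta$ is either \emph{universal}, $\forall\bar x(\alpha\to\eta)$, or
\emph{existential},
$\forall\bar x(\alpha(\bar x)\to\exists\bar y\,\beta(\bar x\bar y))$, with
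$\alpha,\beta$ atomic and $\eta$ quantifier-free.
\end{lemma}
\begin{proof}
Consider the evaluation parity game of $\varphi$. Its reachable positions are
pairs $(\psi,\bar a)$ of a subformula and a guarded tuple, and the tuples
involved in any move are jointly guarded. So a set of positions and a set of
chosen moves can be described by guarded relations.

The sentence $\theta$ says that these relations describe a positional strategy
of $\exists$. The set contains the initial position and no false literal. Chosen
moves are legal and stay in the set. At positions in the set, all moves of
$\forall$ and at least one move of $\exists$ are chosen. Only existential
quantifiers give rise to existential conjuncts.

Use an item $((\psi,p),\bar a)$ for each position $(\psi,\bar a)$ and each odd
priority $p$. For each chosen move from a position of priority at most $p$, the
sentence $\theta$ requires an edge between the corresponding $p$-items, strict
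if that priority equals $p$. A cycle of these edges containing a strict one
corresponds to a cycle of chosen moves whose largest priority is odd. The lemma
follows by positional determinacy.
\end{proof}

\paragraph*{The automaton}
Let $\varphi$ be a \muGF-sentence over $\sigma\cup\rho$, and let $\theta$ be
given by Lemma~\ref{lemma_nf}, over the signature $\sigma'$. Then
$\fA\in\bq\rho.\varphi$ iff $\fA\gbisim\fB|_\sigma$ for some finite, tame,
ranked $\fB\models\theta$.

A \emph{tile} is a $\sigma'$-expansion of a label that satisfies the universal
conjuncts, together with a total preorder on its items that respects weak and
strict edges. Two tiles are \emph{compatible} if their structures and preorders
agree on their common names. A \emph{demand} of a tile is an existential
conjunct together with a tuple $\bar c$ satisfying its $\alpha$. Another tile
\emph{meets} the demand if it contains a fact $\beta(\bar c\bar d)$.

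Let $t_0,t_1,\ldots$ be a finite or infinite sequence of tiles, each compatible
with the next. A \emph{thread} in it is a sequence of items
$z_j,z_{j+1},\ldots$ such that each $z_i$ is common to $t_{i-1}$ and $t_i$, and
either $z_i\leq z_{i+1}$ in $t_i$ for all $i$, or $z_i\geq z_{i+1}$ in $t_i$ for
all $i$. The sequence is \emph{calm} if no thread has infinitely many strict
steps. A B\"uchi automaton can guess an offending thread, so one can compute a
deterministic parity automaton for calmness.

The alternating automaton $\cA_\varphi$ stores a tile and a state of this
deterministic automaton, which reads the successive tiles and supplies the
priorities. It rejects unless the stored tile expands the label of the current
node. Player $\exists$ chooses the first tile. In each round $\forall$ issues one
of two challenges.
\begin{itemize}
\item He moves to a neighbour, and $\exists$ chooses a compatible tile.
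\item He names a demand. Then $\exists$ moves to a neighbour and chooses a
  compatible tile meeting the demand.
\end{itemize}

\begin{proposition} \label{prop_finite}
$\cA_\varphi$ accepts $G(\fA)$ if and only if $\fA\in\bq\rho.\varphi$.
\end{proposition}

Translating $\cA_\varphi$ into \muGF\ then computes the interpolant and gives
Theorem~\ref{thrm_main}(a). We prove the two directions in turn.

\subsection{From a finite model to a winning strategy}

Let $\fB\models\theta$ be finite, tame and ranked, with
$\fA\gbisim\fB|_\sigma$. Player $\exists$ maintains a node of $G(\fB|_\sigma)$
bisimilar to the current node of $G(\fA)$. She plays the tile pulled back from
$\fB$, ordering items by rank. Bisimilarity answers the first kind of challenge.
A demand has a witness in $\fB$, which by tameness lies in a strictly guarded
set of $\fB|_\sigma$. She moves there using~($*$) and matches this move in
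$G(\fA)$. Ranks are monotone along a thread and change at each strict step. As
there are finitely many ranks, every play is calm.

\subsection{From a winning strategy to a finite model}

Fix a positional winning strategy, and let $T$ be the tree of plays that follow
it, with one node per round. The tiles make $T$ a tree tabloid over $\sigma'$.
The structure $\fA(T)$ is tame and satisfies $\theta$. By
Lemma~\ref{lemma_bags}, its $\sigma$-reduct covers $\fA$.

\begin{claim} \label{claim_ranked}
$\fA(T)$ is ranked.
\end{claim}
\begin{proof}
There is a bound $b$ on the number of strict steps in threads along branches of
$T$. Otherwise some pair of a game position and an item of its tile would repeat
in a thread, with a strict step in between. Repeating the intervening challenges
forever would give a play that is not calm.

Proceeding down from the root, choose values $\val(x)\in\mathbb{Q}$ for the
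items of $\fA(T)$ that induce the given preorder in every tile. This is possible
by density, because the only items of a node that have already received values
are those shared with its parent. A \emph{chain} is a sequence of items with
non-decreasing values in which consecutive items share a bag. Write $x\prec y$
if a chain leads from $x$ to $y$ and $\val(x)<\val(y)$. This relation is
transitive.

It suffices to bound the length of $\prec$-increasing sequences. The rank of $x$
can then be defined as the length of a longest such sequence ending in $x$.

Chains can be straightened, as follows. A chain from an item of node $u$ to an
item of node $v$ determines a walk from $u$ to $v$ in $T$, in which each edge is
traversed while holding an item of the chain common to both its ends. This walk
traverses the edges of the simple path from $u$ to $v$ in order. So the chain
has a subsequence consisting of one common item for each edge of that path.

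Suppose now that there are arbitrarily long sequences $z_1\prec\cdots\prec z_m$.
Choose a node $v_j$ containing $z_j$, and write $u\wedge v$ for the lowest common
ancestor. For $i<j<l$, the node $v_i\wedge v_j$ is equal to, strictly above, or
strictly below $v_j\wedge v_l$. By Ramsey's theorem we may assume, keeping $m$
arbitrarily large, that the same case holds for all triples.

Put $u_j=v_j\wedge v_{j+1}$. By straightening, a chain from $z_j$ to $z_{j+1}$
passes through an item $y_j$ of $u_j$. Hence there is a chain from $y_j$ to
$y_{j+1}$, and
\[
  \val(y_j)\leq\val(z_{j+1})<\val(z_{j+2})\leq\val(y_{j+2}).
\]
Bags have boundedly many items, so for large $m$ the $u_j$ are not all equal.
They therefore move strictly up, or strictly down, along one branch.

Straighten the chains from $y_j$ to $y_{j+1}$ and concatenate the results. Read
downwards, this is a thread. For each $j$ it contains an item with value between
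$\val(y_j)$ and $\val(y_{j+1})$, and the values obtained for $j$ and $j+3$
differ. For large $m$ the thread has more than $b$ strict steps, a
contradiction.
\end{proof}

Record the finitely many ranks by new relations, one for each index and rank. A
\GF-sentence says that each end of an edge has a unique rank and that ranks
respect edges. Tameness is also expressible in \GF. The conjunction of these
two sentences with $\theta$ and $\cov_\fA$ holds in an expansion of $\fA(T)$. By
Theorem~\ref{thrm_fmp} it has a finite model, which witnesses
$\fA\in\bq\rho.\varphi$. This proves Proposition~\ref{prop_finite}.


\section{Uniqueness} \label{sec_unique}

Fix a guarded logic $\cL$ with uniform modal interpolation. By
Proposition~\ref{prop_bq} it is closed under $\bq$. The \emph{projection} of a
class $\cK$ consists of the structures having an expansion in $\cK$ by guarded
relations. If the projection is invariant, it equals $\bq\rho.\cK$. Hence
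invariant projections of classes in $\cL$ are in $\cL$.

\begin{proposition} \label{prop_least}
$\cL$ contains \muGF.
\end{proposition}
\begin{proof}
Let $D$ be a family of relations describing edges between items. There is a
$D$-cycle iff some nonempty set of items contains a $D$-successor of each of its
members. This is a projection of a \GF-class. It is invariant, since it amounts
to the existence of an infinite $D$-path. So acyclicity of $D$ is definable in
$\cL$.

A structure fails to be ranked iff there are a nonempty set $X$ of items and an
acyclic set $D$ of edges, such that each member of $X$ has a strict edge or a
$D$-edge into $X$. This projection is again invariant: it amounts to the
existence of a path with infinitely many strict edges. So being ranked is
definable in $\cL$. By Lemma~\ref{lemma_nf}, one more projection yields any
\muGF-class.
\end{proof}

Call $\fH'$ a \emph{preimage} of $\fH$ if some homomorphism $\fH'\to\fH$ is
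injective on every guarded set. This relation is transitive. Let $\Hom(\cM)$ be
the class of structures that have a preimage in $\cM$.

\begin{lemma} \label{lemma_hom}
If $\cM\in\cL$, then $\Hom(\cM)\in\cL$.
\end{lemma}
\begin{proof}
Let $\rho$ consist of a unary predicate and a copy of each relation symbol. Let
$\cM'\in\cL$ say that $\rho$ describes a substructure, not necessarily induced,
that belongs to $\cM$. We show that $\Hom(\cM)=\bq\rho.\cM'$.

Suppose that $\fH\gbisim\fB$ and that $\fB$ has a substructure in $\cM$. Pull
this substructure back to a common cover of $\fB$ and $\fH$. The result is in
$\cM$, by invariance of $\cM'$, and is a preimage of $\fH$.

Conversely, let $h:\fH'\to\fH$ witness that $\fH'\in\cM$ is a preimage. For each
guarded set $X$ of $\fH'$ take a fresh copy of $\fH$, and in it identify $h(x)$
with $x$ for all $x\in X$. The union $\fB$ of these copies contains $\fH'$. Each
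guarded set of $\fB$ lies in a copy, and the natural homomorphism $\fB\to\fH$ is
an isomorphism on each copy. It is therefore a cover.
\end{proof}

Consequently, $\cL$ is closed under the operation
\[
   \Ev(\cC,\cM) \;=\; \Hom\bigl(\cC\setminus\Hom(\cC\setminus\cM)\bigr).
\]
A structure is in $\Ev(\cC,\cM)$ iff it has a preimage in $\cC$ all of whose
preimages in $\cC$ belong to $\cM$. We shall use this operation to turn an
arbitrary class of $\cL$ into a language of regular trees.

\subsection{From a class of structures to a tree language}

A \emph{$k$-rooted graph} over a finite alphabet has a unary predicate for each
letter, binary relations $E_0,E_1$, and sets $I_1,\ldots,I_k$ of roots. It is
\emph{legal} if each $I_j$ is nonempty and each node has exactly one letter and
at least one successor in each direction. Legal graphs form a \GF-class $\Leg$.
A legal graph \emph{presents} the trees $t_1,\ldots,t_k$ if every path from $I_j$
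with directions $u\in\{0,1\}^*$ ends in the letter $t_j(u)$.

A \emph{system} is a legal graph without self-loops in which successors are
unique and each $I_j$ is a singleton. It presents a tuple of regular trees, and
every such tuple arises in this way. A \emph{yield} of a graph $D$ is a tuple
presented by a system that maps homomorphically to $D$. We use four simple
observations.
\begin{itemize}
\item \emph{Doubling} a graph, by adding a bit that every edge flips, is a
  guarded interpretation. It removes self-loops and preserves the set of yields.
\item Every legal graph has a yield: choose roots and successors, and double.
\item A legal preimage of a presentation presents the same tuple.
\item Two presentations of one tuple have a system that maps homomorphically to
  both. It is obtained from the reachable part of their product, which is legal.
\end{itemize}
Note also that a homomorphism into a graph without self-loops is automatically
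injective on guarded sets.

For a $k$-ary relation $X$ on regular trees, let $Y(X)$ be the class of graphs
with a yield in $X$. Call $X$ \emph{definable} if $Y(X)\in\cL$. For a class $\cM$
of graphs, let $X_\cM$ consist of the tuples presented by some system all of
whose legal preimages are in $\cM$.

\begin{lemma} \label{lemma_definable}
If $\cM\in\cL$, then $X_\cM$ is definable. In particular, $X$ is definable iff
some $\cM\in\cL$ contains a presentation exactly when the presented tuple is
in~$X$.
\end{lemma}
\begin{proof}
By doubling, it suffices to show that $Y(X_\cM)$ and $\Ev(\Leg,\cM)$ agree on
graphs $D$ without self-loops. Suppose that a system $S$ maps to $D$ and
presents a tuple of $X_\cM$, with witness $S'$. A system mapping to both $S$ and
$S'$ shows that $D\in\Ev(\Leg,\cM)$. Conversely, let $D'$ witness
$D\in\Ev(\Leg,\cM)$. Any system mapping to $D'$ presents a yield of $D$, and
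witnesses that this yield is in $X_\cM$.

For the second statement, such a class $\cM$ satisfies $X=X_\cM$. Conversely,
$Y(X)$ is such a class.
\end{proof}

A legal one-rooted graph $D$ over $\Gamma$ \emph{represents} a
$\sigma$-structure $\fA$ if there is a map $v\mapsto\chi_v$ from $D$ to $G(\fA)$,
preserving labels and edges, with the following property. For each $v$ and each
neighbour $\chi'$ of $\chi_v$, there is a word $u\in\{0,1\}^+$ such that every
path from $v$ with directions $u$ stays over $\chi_v$ until its last node, which
is over $\chi'$. This property passes to legal preimages and survives doubling.

\begin{proposition} \label{prop_language}
For every $\cK\in\cL$ over $\sigma$ there is a definable set $L$ of regular
$\Gamma$-trees such that, whenever a system represents $\fA$ and presents $t$,
we have $t\in L$ iff $\fA\in\cK$.
\end{proposition}

\begin{proof}
A graph with cycles does not directly determine a $\sigma$-structure, as
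remarked in~\cite{BB12}. We let the operation $\Ev$ supply the elements.

Use a symbol $N_\gamma$ of arity $1+|K_\gamma|$ for each label $\gamma$, and
symbols $E^d_{\gamma\gamma'}$ of arity $2+|K_\gamma\cup K_{\gamma'}|$ for
$d\in\{0,1\}$. Given a graph $D$ without self-loops, let $D^\circ$ have as
elements the nodes of $D$ and, as constants, the names in $K$. It has a fact
$N_\gamma(v,K_\gamma)$ for each node $v$ labelled $\gamma$, and a fact
$E^d_{\gamma\gamma'}(v,w,K_\gamma\cup K_{\gamma'})$ for each $d$-edge from such
a $v$ to a node $w$ labelled $\gamma'$. Here sets of names are listed in a fixed
order. Every fact has distinct components, so every homomorphism into $D^\circ$
is injective on guarded sets.

Call a structure $\fH$ over these symbols \emph{closed} if it has an $N$-fact
and the following holds. For each fact $N_\gamma(v,\bar x)$ and each $d$, there
are facts $E^d_{\gamma\gamma'}(v,w,\bar y)$ and
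$N_{\gamma'}(w,\bar y|_{K_{\gamma'}})$ with $\bar y|_{K_\gamma}=\bar x$. Closed
structures form a \GF-class $\cC$. Let $|\fH|$ be the union, over all facts
$N_\gamma(v,\bar x)$, of copies of $\gamma$ placed on $\bar x$. Both
$D\mapsto D^\circ$ and $\fH\mapsto|\fH|$ are guarded interpretations. Hence
$\cL$ contains
\[
  \cM=\bigl\{\,D \bigm| D^\circ\in\Ev\bigl(\cC,\{\fH : |\fH|\in\cK\}\bigr)\,\bigr\}.
\]

Let $D$ have no self-loops and represent $\fA$. We show that $D\in\cM$ iff
$\fA\in\cK$. Say that a closed $\fH$ is \emph{anchored} if there are a
homomorphism $h:\fH\to D^\circ$ and a map $\pi:|\fH|\to\fA$ such that
$\pi(x_c)=\chi_{h(v)}(c)$ for every fact $N_\gamma(v,\bar x)$ and every
$c\in K_\gamma$. Closed preimages of anchored structures are anchored. We need
two further properties.

\smallskip\noindent\emph{If $\fH$ is anchored, then $|\fH|\gbisim\fA$.}
Take a fact $N_\gamma(v,\bar x)$ and a neighbour $\chi'$ of $\chi_{h(v)}$. Let
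$u$ be the word provided by the representation. As $\fH$ is closed, we can follow
$u$ in $\fH$. The elements $\bar x$ persist until the last step. That step
reaches a bag over $\chi'$ and keeps the elements under the common names. So
Lemma~\ref{lemma_bags} applies.

\smallskip\noindent\emph{Every closed preimage $\fH$ of $D^\circ$ has an
anchored preimage.}
Let $h:\fH\to D^\circ$. In each fact $N_\gamma(v,\bar x)$, replace $x_c$ by the
pair $(x_c,\chi_{h(v)}(c))$. Treat each fact $E^d_{\gamma\gamma'}(v,w,\bar y)$
likewise, using the function $\chi_{h(v)}\cup\chi_{h(w)}$. The resulting facts
form a closed structure. The first projection maps it to $\fH$, and the second
anchors it.

\smallskip
If $\fA\in\cK$, then an anchored preimage of the closed structure $D^\circ$
witnesses $D\in\cM$. If $\fA\notin\cK$, then every closed preimage of $D^\circ$
has a closed preimage $\fH$ with $|\fH|\notin\cK$, and so $D\notin\cM$.

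Put $L=X_\cM$, and let the system $S$ represent $\fA$ and present $t$. All legal
preimages of $S$ represent $\fA$. If $\fA\in\cK$, they are all in $\cM$, so
$t\in L$. If $t\in L$, then $S$ has a legal preimage in common with a witness
for $t\in L$. This preimage is in $\cM$, so $\fA\in\cK$.
\end{proof}

Fix $\cK$ and $L$ as in the proposition. We distinguish two cases, according to
whether Theorem~\ref{thrm_CDK} applies to $L$.

\subsection{From finite index to a guarded fixpoint sentence}
\label{subsec_regular}

\begin{proposition} \label{prop_regular}
If every $\approx_k$ has finite index, then $\cK$ is definable in \muGF.
\end{proposition}
\begin{proof}
Take the tree automaton for $L$ given by Theorem~\ref{thrm_CDK}. A
\emph{$\gamma$-comb} is a nonempty finite path in direction $0$ with all nodes
labelled $\gamma$. Its \emph{side exits} are the $1$-successors of its nodes, and
its \emph{last exit} is the $0$-successor of its last node. A partial run on a
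comb gives each exit an \emph{outcome}: the state reached there, paired with the
largest priority seen on the way. Let $O$ be the finite set of outcomes.

Consider tuples $(q,\gamma,o,P,Q)$ with $q$ a state, $o\in O$ and
$Q\subseteq P\subseteq O$. Such a tuple is \emph{$m$-realisable} if some
$\gamma$-comb has a partial run from $q$ in which the last exit has outcome $o$,
all side exits have outcomes in $P$, and each member of $Q$ occurs at $m$ or more
side exits. It is \emph{available} if it is $m$-realisable for all $m$. There
are finitely many tuples, so for some $m_0\geq 1$ every $m_0$-realisable tuple is
available.

Define an alternating automaton whose states are the outcomes. The state $(q,p)$
has priority $p$, and its transition on $\gamma$ is
\[
  \bigvee_{(q,\gamma,o,P,Q)\text{ available}}
  \Bigl(\, o \ \land \bigwedge_{o'\in P}\Diamond o' \ \land\
          \Box\bigvee_{o'\in Q}o' \Bigr).
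\]
It starts from the initial state of the tree automaton, paired with any
priority. We show that it accepts $G(\fA)$ iff $\fA\in\cK$.

Both directions use graphs assembled from combs, each lying over a node $\chi$
of $G(\fA)$ and carrying its label. The last exit of a comb leads to the start
of a comb over the same $\chi$. The side exits lead to starts of combs over
neighbours of $\chi$, and every neighbour is used. Such a graph represents
$\fA$: from any node, follow direction $0$ into the next comb and take the
appropriate side exit. After doubling, Proposition~\ref{prop_language} shows
that the tree it presents is accepted iff $\fA\in\cK$.

Suppose that $\fA\in\cK$. Take one comb for each $\chi$, with $m_0|O|$ side exits
to each neighbour, and fix an accepting run on the presented tree. At each comb,
$\exists$ plays the outcome of the last exit, the set $P$ of side outcomes, and
the set $Q$ of those occurring at least $m_0$ times. This tuple is available.
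By the pigeonhole principle, every neighbour has an exit with outcome in $Q$. So
she can answer every challenge by following a branch of the run, and she wins.

Conversely, fix a positional winning strategy. For each reachable pair of a node
$\chi$ and a state, take a comb with a partial run that $m$-realises her chosen
tuple, where $m$ is the number of nodes of $G(\fA)$. Link the last exit to the
comb of $(\chi,o)$. For each neighbour $\chi'$, reserve a separate side exit with
the outcome $o'\in Q$ that she would choose at $\chi'$, and link it to the comb
of $(\chi',o')$. Link each remaining side exit, of outcome $o'\in P$, according
to her move for $\Diamond o'$. The partial runs combine into a run on the
presented tree. Each branch corresponds to a play of the strategy, so the run is
accepting and $\fA\in\cK$.
\end{proof}

\subsection{From infinite index to undecidability}

\begin{proposition} \label{prop_undecidable}
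If some $\approx_k$ has infinite index, then every recursively enumerable
language reduces to membership in a class of $\cL$.
\end{proposition}
\begin{proof}
Write $\approx$ for this $\approx_k$. All trees below are regular
$\Delta_k$-trees. Let $U$ be the graph with one node for each letter and all
possible edges, so that every tree can be a yield from $U$. We repeatedly use the
criterion of Lemma~\ref{lemma_definable}.

\smallskip\noindent\emph{Closure properties.}
By the criterion, definable relations are closed under Boolean operations and
include the tests of root letters. By reinterpreting the root sets, we can
permute, identify and add arguments, or replace an argument by its subtree at a
fixed address. Definable relations are also closed under existential
quantification: add $U$ to a presentation as a set of constants, make it the
root set of the quantified argument, and test for $Y(X)$. Hence they are closed
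under first-order definitions.

Finally, if $X$ is definable, so is the relation ``$X(t',\bar s)$ holds for some
subtree $t'$ of $t$ at an address in $0^*$''. Given a presentation, replace $I_1$
by the set of nodes reachable from it along $E_0$, and test for $Y(X)$. This set
is \muGF-definable. So, by Proposition~\ref{prop_least}, the test is an invariant
projection of a class in $\cL$, and thus belongs to $\cL$.

\smallskip\noindent\emph{The relation $\approx$ is definable.}
By first-order closure it suffices to treat the relation $\bar c[s]\in L$. Take
a presentation of $s,\bar c$ whose root letters make $\bar c[s]$ defined. For each
of these trees with root letter in $\Gamma$, add a constant with that letter and
with the outgoing edges of all nodes in the corresponding root set. Redirect
each edge into a node labelled $\hole$ or $x_i$ to the constant at which the
jumps from that node end, and delete the nodes so labelled. Take as root the
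constant for $c_0$, or the one for $s$ if $c_0$ has root letter $\hole$.

Every new edge has a constant at one end, so this is a guarded interpretation.
Its result presents $\bar c[s]$, and we test it for $Y(L)$.

\smallskip\noindent\emph{Finite relations.}
Fix three letters $a,b,\#$ of $\Delta_k$. View a tree $\ell$ as a list, whose
$j$-th letter is $\ell(0^j)$ and whose $j$-th entry $e_j$ is the subtree at
$0^j1$. For $f\in\{a,b\}$, the closure properties show that the relation
\[
  \Next_f(\ell,s,s') \iff \exists j\ \bigl(\ell(0^j)=f \ \land\ e_j\approx s
       \ \land\ e_{j+1}\approx s'\bigr)
\]
is definable. Let $N$ be the infinite set of $\approx$-classes. Since $\ell$ is
regular, $\Next_f(\ell,\cdot,\cdot)$ is a finite binary relation on $N$. Every
finite binary relation arises as some $\Next_a(\ell,\cdot,\cdot)$: list its pairs
one after another with letters $a,\#,a,\#,\ldots$, followed by $\#^\omega$. We
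may therefore quantify both over $N$ and over finite binary relations on $N$.

Let $W\subseteq\{a,b\}^+$ be recursively enumerable. With these quantifiers we
can assert the existence of the finite table of an accepting computation. So we
can define the set $X_W$ of those $\ell$ for which $\Next_a(\ell,\cdot,\cdot)$
and $\Next_b(\ell,\cdot,\cdot)$ form a simple directed path whose edge letters
spell a word of $W$.

For $w=w_0\cdots w_{r-1}$, let $D_w$ consist of $U$ and an $E_0$-path with
letters $w_0,\ldots,w_{r-1},\#$. The first node of the path is the root, the
last has an $E_0$-loop, and each has $E_1$-edges to all of $U$. The yields of
$D_w$ are exactly the lists with letters $w\#^\omega$.

In such a list, the two $\Next$ relations consist of the steps of a walk through
the classes of $e_0,\ldots,e_r$, and this walk spells $w$. They form a simple
path iff these classes are distinct, which can be arranged because $N$ is
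infinite. Hence $w\in W$ iff $D_w\in Y(X_W)$, and $Y(X_W)\in\cL$.
\end{proof}

\noindent
By Proposition~\ref{prop_least}, $\cL$ contains \muGF. If some $\cK\in\cL$ is not
definable in \muGF, then by Proposition~\ref{prop_regular} some $\approx_k$ has
infinite index, and Proposition~\ref{prop_undecidable} applies. This establishes
part~(b) of Main Theorem~\ref{thrm_main}.


\end{document}
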